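\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\calclayout
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand\A{\mathcal A}
\newcommand\E{\mathcal E}
\newcommand\D{\mathcal D}
\newcommand\Q{\mathcal Q}
\newcommand\V{\mathcal V}
\newcommand\NN{\mathcal N}
\newcommand\RR{\mathbb R}
\newcommand\HH{\mathscr H}
\newcommand\eps{\varepsilon}
\newcommand\tpsi{\widetilde\psi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title[Nodal multiscale bases at arbitrary contrast]{Localized nodal multiscale bases of nearly optimal dimension for planar problems of arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study piecewise linear discretizations, with $N$ unknowns, of two-dimensional elliptic problems whose coefficients have arbitrary geometry and contrast. We prove that the nodes can be ordered, and a patch assigned to each of them, so that the normalized local Green's functions form a basis with three properties. It is orthonormal in energy up to an error $\eps$. The number of patches containing any given node is bounded by a power of $\log(N/\eps)$. For every $n$, its first $O(n\log^4N)$ members approximate the solutions as well as the best space of dimension $n$ does, up to a constant factor. For scalar coefficients the constants depend only on the shape regularity of the mesh. Hence point constraints alone, without spectral enrichment, give a localized method whose dimension is nearly optimal for each individual coefficient. The proof rests on a capacity estimate for weighted planar graphs. In three dimensions we show that the first two properties are in general incompatible.
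\end{abstract}

\maketitle

\section{Introduction}
On a bounded polygonal domain $\Omega\subset\RR^2$, consider the problem
\begin{equation}\label{e:pde}
-\operatorname{div}(\A\nabla u)=\rho g\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
The symmetric tensor $\A$ and the weight $\rho$ are measurable, and bounded above and below by positive constants. These constants appear in none of our estimates. We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, and set
\[
a(v,v')=\int_\Omega\A\nabla v\cdot\nabla v'\,dx,\qquad |v|_a^2=a(v,v),\qquad \|v\|_\rho^2=(\rho v,v).
\]
Let $V_h\subset H_0^1(\Omega)$ be the piecewise linear space on a fine triangulation with $N\ge2$ interior nodes, and let $u_h\in V_h$ be the Galerkin solution of~\eqref{e:pde}.

There is a benchmark for any reduction of this problem. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $a(\cdot,\cdot)$ relative to $(\rho\,\cdot,\cdot)$ on $V_h$. The smallest energy error that a space of dimension $n$ can guarantee for all $\|g\|_\rho\le1$ is the Kolmogorov width $\lambda_{n+1}^{-1/2}$. The first $n$ eigenfunctions attain it, and they also diagonalize the problem, but their supports are global. We ask how close one can come to this benchmark with localized functions.

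For moderate contrast the answer is well understood, through the Localized Orthogonal Decomposition~\cite{MP} and the spectral generalized finite element methods~\cite{BL,HMP}. Closest to our work are the gamblets of Owhadi~\cite{Ow} and the sparse Cholesky factorization of Sch\"afer, Sullivan and Owhadi~\cite{SSO}. There, one hierarchical basis is localized, orthogonal across scales, and of optimal order on each scale. All these estimates deteriorate as the contrast grows. For instance, the exponent in the recent local approximation bound of~\cite{HMP} is proportional to the inverse square root of the contrast.

For high contrast, one either makes assumptions on the geometry of the coefficient~\cite{HM,PS}, or enriches the coarse space by local eigenfunctions~\cite{CEL,GE,MS,Sp}. The paper of Madureira and Sarkis~\cite{MS}, which is our starting point, shows the trade-off. Their first method minimizes the energy subject to values at the coarse nodes. Its dimension is known, but its error and decay estimates depend on the contrast. Their second method adds edge eigenmodes and removes this dependence. The number of added modes, however, follows the number of conducting channels that cross the coarse edges, and the analysis does not compare it with the dimension that is really needed. Node selection for inverse graph Laplacians is studied in~\cite{FL}, with errors measured in the trace norm.

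We prove that in the plane nodal constraints suffice, provided that the nodes and the patches are adapted to the coefficient. To describe the result, let $\A$ be scalar and the mesh nonobtuse; general tensors and meshes are included in Theorem~\ref{t:main}. Given $0<\eps\le1/2$, we find an ordering $z_1,\dots,z_N$ of the nodes, and patches $\omega_i\ni z_i$. Let $\tpsi_i$ be the discrete Green's function of $\omega_i$ with pole $z_i$, scaled to unit energy. Then, with an absolute constant $C$:
\begin{enumerate}[(a)]
\item the stiffness matrix of $\tpsi_1,\dots,\tpsi_N$ is within $3\eps$ of the identity;
\item each node belongs to at most $C\log^{10}(N/\eps)$ patches;
\item for all $n\ge1$ and $Cn\log^4N\le k\le N$,
\[
\Bigl|u_h-\sum_{i\le k}(\rho g,\tpsi_i)\tpsi_i\Bigr|_a\le\bigl(42\lambda_{n+1}^{-1/2}+3\eps\lambda_1^{-1/2}\bigr)\|g\|_\rho .
\]
\end{enumerate}
The comparison in (c) is with the width of the given pair $(\A,\rho)$, and not with a worst case over a class of coefficients. To our knowledge, even the combination of (a) and (b) was not known with constants independent of the coefficient. We also show that this combination fails in three dimensions.

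Both accuracy and localization come from one fact about planar graphs, Theorem~\ref{t:hub}: whatever the conductances, a Poincar\'e inequality forces some single vertex to have a capacity that is at most logarithmically small.

Ours is an existence result. The ordering uses global information on $\A$ (see~\cite{Ye} for limits on strictly local constructions), and we do not give a fast algorithm to find it. The patches contain few nodes, but they may be long and thin. The logarithms involve the size of the fine mesh, and we have not tried to optimize their powers.

Section~\ref{s:network} relates the finite element problem to a planar network. Section~\ref{s:hub} contains the capacity estimate. In Section~\ref{s:method} we choose nodes for accuracy, then nodes for decay, and combine them in the localized method. Section~\ref{s:3d} treats three dimensions.

\section{Network Formulation}\label{s:network}
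Let $\NN$ be the set of interior nodes. We identify $V_h$ with $\RR^\NN$ and put $\ell=\log_2N$. The letters $C,\gamma_1,\gamma_2,\dots$ denote absolute constants not smaller than one, and $C$ may change from line to line. A quadratic form and its bilinear form share the same symbol.

Let $\theta_x$ be the hat function of a node $x$, interior or not. For each mesh edge $xy$ put $c_{xy}=|a(\theta_x,\theta_y)|$, and define
\[
\E(v)=\sum_{xy}c_{xy}\bigl(v(x)-v(y)\bigr)^2,\qquad v\in V_h .
\]
The same sum with weights $-a(\theta_x,\theta_y)$ equals $a(v,v)$. Hence there is a smallest $\Theta\ge1$ such that
\begin{equation}\label{e:Theta}
a(v,v)\le\E(v)\le\Theta\,a(v,v)\quad\text{for all }v\in V_h .
\end{equation}
Let $\bar\A$ be the elementwise mean of $\A$. If each triangle is nonobtuse in the metric $\bar\A^{-1}$, then $\Theta=1$. In general, comparing the two forms on each triangle shows that $\Theta$ is at most the largest condition number of $\bar\A$ on a single triangle, times a shape regularity constant. Thus $\Theta$ measures anisotropy that the mesh does not follow. For scalar coefficients it is bounded in terms of shape regularity alone.

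A symmetric positive definite matrix $L$ is a \emph{planar Stieltjes matrix} if its off-diagonal entries $-c_{xy}$ are nonpositive and the pairs with $c_{xy}>0$ form a planar graph. The matrix of $\E$ is one, and so are its principal submatrices. The rest of this section applies to any such $L$ of order at most $N$, with $\E(v)=v^TLv$. Its graph has at most $3N$ edges. Expanding both sides gives, for all vectors $\Psi$ and $v$, the ground state identity
\begin{equation}\label{e:ground}
\E(\Psi v)=\sum_{xy}c_{xy}\Psi(x)\Psi(y)\bigl(v(x)-v(y)\bigr)^2+\sum_x\Psi(x)(L\Psi)(x)\,v(x)^2 .
\end{equation}

For a set $S$ of nodes, let $W_S$ be the space of vectors that vanish on $S$. Let $G_S$ be the inverse of $L$ restricted to the complement of $S$, extended by zero, and let $G=G_\emptyset$. For $x,y,z\notin S$ define
\[
w_S(x)=G_S(x,x)^{1/2},\qquad \phi_{S,z}=\frac{G_S(\cdot,z)}{w_S(z)},\qquad r_S(x,y)=\frac{G_S(x,y)}{w_S(x)w_S(y)},
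\]
and set $w_S=0$ on $S$. For $v\in W_S$ we have $\E(\phi_{S,z},v)=v(z)/w_S(z)$. Therefore $\E(\phi_{S,z})=1$, and $w_S(z)^2$ is the best constant in $v(z)^2\le w_S(z)^2\E(v)$ on $W_S$. If nodes are added to $S$ one at a time, the corresponding functions $\phi_{S,z}$ are $\E$-orthonormal. Block elimination gives
\begin{equation}\label{e:update}
G_{S\cup\{z\}}=G_S-\phi_{S,z}\phi_{S,z}^T,\qquad
\frac{G_S(x,z)}{G_S(z,z)}=\sum_{y\ne z}G_{S\cup\{z\}}(x,y)\,c_{yz}\quad(x\ne z).
\end{equation}

The Jacobi series for $G$ converges, by the Perron--Frobenius theorem. It writes $G(x,y)$ as a sum of positive weights over the walks from $x$ to $y$, and $G_S(x,y)$ is the sum over the walks that avoid $S$. Together with~\eqref{e:update}, this shows that $G_S$ and $G_S(\cdot,z)/G_S(z,z)$ are nonnegative and nonincreasing in $S$. Taking products, we obtain that
\begin{equation}\label{e:monotone}
G_S,\ w_S,\ \phi_{S,z}\text{ and }r_S\text{ are nonnegative and nonincreasing in }S .
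\end{equation}
Since $G_{S\cup\{z\}}\ge0$, we also have $r_S(x,y)\ge r_S(x,z)r_S(z,y)$. So
\[
d_S(x,y)=-\log r_S(x,y)\in[0,\infty]
\]
is a metric on the complement of $S$, and it grows with $S$. It is a symmetric form of the Green metric of~\cite{BB}. Our patches will be balls for $d_S$, because of the following estimate.

\begin{lemma}\label{l:trunc}
Let $z\notin S$ and $0<\eta<1$. The function $\phi_{S,z}^\eta=(\phi_{S,z}-\eta w_S)_+$ is supported in $\{x\notin S:d_S(x,z)\le\log(1/\eta)\}$, and
\[
0\le\phi_{S,z}^\eta\le w_S,\qquad \E(\phi_{S,z}-\phi_{S,z}^\eta)\le\eta^2N .
\]
\end{lemma}
\begin{proof}
Write $\phi=\phi_{S,z}$. Since $\phi(x)=r_S(x,z)w_S(x)$, only the energy bound needs proof. Let $v=\eta w_S$ and $m=\min(\phi,v)=\phi-\phi_{S,z}^\eta$. The vectors $\phi-m$ and $v-m$ are nonnegative with disjoint supports, so $\E(\phi-m,v-m)\le0$. Also $\E(\phi,v-m)=(v-m)(z)/w_S(z)\ge0$. Hence $\E(m,v-m)\ge0$, which gives $\E(m)\le\E(v)$. Finally $G_S(x,y)\le w_S(x)w_S(y)$, with equality for $x=y$, and so $\E(w_S)\le\operatorname{tr}(LG_S)\le N$.
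\end{proof}

\section{Point Constraints on Planar Networks}\label{s:hub}
In this section $\V$ is the vertex set of a finite connected simple graph with conductances $c_{xy}>0$, and $\nu$ is a probability measure on $\V$. We write $\nu(v)$, $\Var_\nu(v)$ and $\|v\|_\nu$ for the mean, the variance and the $L^2(\nu)$ norm, and we set
\[
\D(v)=\sum_{xy}c_{xy}\bigl(v(x)-v(y)\bigr)^2,\qquad \Q(v)=\D(v)+\nu(v^2).
\]
We first show that a bound for an integer combination of point values implies the same bound for a single point value. The proof uses the uncrossing of cuts, in the manner of~\cite{GH}.

\begin{lemma}\label{l:integer}
Let $k\in\mathbb Z^\V$ have nonzero sum, and assume that $(k\cdot v)^2\le B\,\Q(v)$ for all $v$. Then there is $z\in\V$ such that $v(z)^2\le B\,\Q(v)$ for all $v$.
\end{lemma}
\begin{proof}
Let $p$ solve $\Q(p,v)=k\cdot v$ for all $v$, so that $\Q(p)\le B$. For $U\subset\V$ put
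\[
\kappa(U)=\sum_{x\in U,\,y\notin U}c_{xy}|p(x)-p(y)|+\sum_{x\in U}\nu_x|p(x)| .
\]
Testing with the indicator of $U$ gives $|\sum_Uk|\le\kappa(U)$. Call $U$ light if $\kappa(U)<1$. On a light set, $k$ has sum zero.

Suppose that light sets cover $\V$, and choose such a cover with the least sum of cardinalities. Checking term by term, we have
\[
\kappa(U\setminus U')+\kappa(U'\setminus U)\le\kappa(U)+\kappa(U').
\]
If two members $U,U'$ of the cover met, one of the two differences would be light, and it would give a smaller cover. So the cover is a partition, and $k$ has sum zero, a contradiction.

Hence some $z$ lies in no light set. The coarea formula and the Cauchy--Schwarz inequality give
\[
|v(z)|\le\int_0^\infty\kappa(\{|v|>s\})\,ds\le\Q(p)^{1/2}\Q(v)^{1/2}.\qedhere
\]
\end{proof}

In a planar graph, such a vector $k$ will be given by winding numbers. We construct two flows that cross, a device familiar from planar separators~\cite{AST}. We then pass to their potentials on the faces, as in~\cite{BSST}, and average over the center of a radial projection, as in~\cite{FF}.

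\begin{theorem}\label{t:hub}
Assume that the graph is planar and that, for some $T>0$, $\Var_\nu(v)\le T\,\D(v)$ for all $v$. Then there is $z\in\V$ such that
\[
v(z)^2\le\gamma_1\log(2\#\V)\bigl(T\,\D(v)+\nu(v^2)\bigr)\quad\text{for all }v .
\]
\end{theorem}
\begin{proof}
After scaling the conductances we may take $T=10^{-6}$. It then suffices to find $z$ with $v(z)^2\le C\log(2\#\V)\Q(v)$. Let $\capa Z$ be the minimum of $\Q(v)$ over all $v$ equal to one on $Z$. Minimizers take values in $[0,1]$, and taking the maximum of two of them shows that the capacity is subadditive. Also $\capa\V=1$. We may assume that $\capa\{z\}<1/100$ for every $z$, since otherwise we are done.

\emph{Step 1: a connected set with four boundary arcs.} Growing a connected set one vertex at a time, we find a connected $Z$ with $1/3\le\capa Z\le1/2$. Let $\Psi$ be its minimizer, so that $0<\Psi\le1$ and $\nu(\Psi)=\Q(\Psi,1)=\capa Z$. With $q=1-\capa Z\ge1/2$, the Poincar\'e inequality gives
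\begin{equation}\label{e:flat}
\|1-\Psi-q\|_\nu\le10^{-3},\qquad\text{and hence}\qquad\nu(Z)\le4\cdot10^{-6}.
\end{equation}
Call an edge \emph{outer} if neither of its ends is in $Z$. For each \emph{boundary} edge $e=z_ey_e$, with $z_e\in Z$ and $y_e\notin Z$, put $j_e=c_e(1-\Psi(y_e))\le c_e$. If $v$ vanishes on $Z$, the equation $\Q(\Psi,v)=0$ reads
\begin{equation}\label{e:flux}
\sum_ej_ev(y_e)=\nu(\Psi v)+\sum_{xy\text{ outer}}c_{xy}\bigl(\Psi(x)-\Psi(y)\bigr)\bigl(v(x)-v(y)\bigr).
\end{equation}
In particular $\sum_ej_e=\capa Z-\nu(Z)\in[0.3,0.5]$. Identity~\eqref{e:ground}, applied to the matrix of $\Q$ and to the product $\Psi\cdot(v/\Psi)$, gives
\begin{equation}\label{e:trace}
\sum_ej_ev(z_e)^2\le\Q(v)\quad\text{for all }v .
\end{equation}
Thus $j_e\le\capa\{z_e\}<1/100$.

Embed the graph in the plane, contract $Z$ to a vertex $o$, and delete the loops. The resulting connected plane multigraph has at most $2\#\V$ faces. The boundary edges are ordered counterclockwise around $o$. We split them into four consecutive groups $E_1,\dots,E_4$, each of total weight $\sum_{E_i}j_e\ge1/20$.

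\emph{Step 2: two crossing flows.} Let $R$ be the minimum of
\[
\sum_{xy\text{ outer}}c_{xy}\bigl(v(x)-v(y)\bigr)^2+\sum_{E_1}j_e\bigl(1-v(y_e)\bigr)^2+\sum_{E_3}j_ev(y_e)^2 .
\]
Let $v$ be a minimizer with values in $[0,1]$, extended by zero to $Z$. We claim that $R\ge1/2500$, and for this we may assume that $R\le1$. Then $\D((1-\Psi)v)\le2\D(\Psi)+2R\le3$, so $(1-\Psi)v$ is within $2\cdot10^{-3}$ of a constant in $L^2(\nu)$. By~\eqref{e:flat}, there is a constant $m$ with $\|v-m\|_\nu\le0.006$. Testing~\eqref{e:flux} with $|v-m|$ outside $Z$ gives
\[
\sum_ej_e|v(y_e)-m|\le0.006+R^{1/2}.
\]
Consequently
\[
\frac1{20}\le\sum_{E_1}j_e|1-m|+\sum_{E_3}j_e|m|\le0.006+2R^{1/2},
\]
which proves the claim.

Put $\tilde c=c$ on outer edges and $\tilde c_e=j_e$ on boundary edges. The current of $v$ for these conductances, divided by $R$, is a flow $I_1$ that has zero divergence at each vertex of the contracted graph. It carries one unit out of $o$ through $E_1$ and back through $E_3$. It vanishes on $E_2\cup E_4$, and $\sum I_1^2/\tilde c=1/R$. Here and below, edges with $\tilde c=0$ carry no flow and contribute zero. Let $I_2$ be the analogous flow from $E_2$ to $E_4$. The $\RR^2$-valued flow $I=(I_1,I_2)$ satisfies
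\begin{equation}\label{e:flowenergy}
\sum_e|I(e)|^2/\tilde c_e\le5000 .
\end{equation}

\emph{Step 3: winding numbers.} Since $I$ has zero divergence, there is a map $F$ from the faces to $\RR^2$ with $I(e)=F(e^+)-F(e^-)$, where $e^+$ and $e^-$ are the faces to the left and to the right of the oriented edge $e$. The values of $F$ around a vertex form a closed polygon. Let $F=0$ on the face between $E_4$ and $E_1$. The polygon of $o$ then passes through $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$, and between two consecutive corners it stays on the line through them. So it winds once around each point of $(0,1)^2$.

Let $p\in(0,1)^2$ lie on none of the polygons. Define $\omega_p(e)$ as the signed angle at $p$ of the segment from $F(e^-)$ to $F(e^+)$, divided by $2\pi$. This is a flow, and its divergence at a vertex is the winding number of the polygon of that vertex around $p$. Moreover
\[
|\omega_p(e)|\le|I(e)|/|p-F(e^-)| .
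\]
Remove from the square the discs of radius $(16\#\V)^{-1/2}$ around the values of $F$. The remaining set has area at least $1-\pi/8>1/2$, and the integral of $|p-F(e^-)|^{-2}$ over it is at most $C\log(2\#\V)$. By~\eqref{e:flowenergy} we can therefore fix $p$ such that
\[
B:=\sum_e\omega_p(e)^2/\tilde c_e\le C\log(2\#\V).
\]

Let $k$ be the divergence of $\omega_p$ outside $Z$, and let $k=0$ on $Z$. This is an integer vector, and its sum is $-1$ because the divergence at $o$ is $1$. Orient the boundary edges towards $o$. Summation by parts gives, for each $v\in\RR^\V$,
\[
k\cdot v=\sum_{xy\text{ outer}}\omega_p(xy)\bigl(v(x)-v(y)\bigr)+\sum_e\omega_p(e)\bigl(v(y_e)-v(z_e)\bigr)+\sum_e\omega_p(e)v(z_e),
\]
where the last two sums run over boundary edges. From $\tilde c\le c$ and~\eqref{e:trace} we get $(k\cdot v)^2\le4B\,\Q(v)$. Lemma~\ref{l:integer} completes the proof.
\end{proof}

\begin{rem}
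The logarithm cannot be removed, as the square grid with unit conductances and uniform $\nu$ shows. In probabilistic terms, the theorem says that a reversible Markov chain on a planar graph has a state whose mean hitting time from equilibrium is at most $\gamma_1\log(2\#\V)$ relaxation times.
\end{rem}

\section{The Nodal Multiscale Method}\label{s:method}
We return to the finite element problem. For $z\notin S$, let $\psi_{S,z}\in W_S$ be the solution of $a(\psi,v)=v(z)$ for all $v\in W_S$, scaled so that $|\psi_{S,z}|_a=1$. If $\Theta=1$, then $\psi_{S,z}=\phi_{S,z}$. An ordering $z_1,\dots,z_N$ of $\NN$ defines
\begin{equation}\label{e:ideal}
Z_i=\{z_1,\dots,z_i\},\qquad\psi_i=\psi_{Z_{i-1},z_i}.
\end{equation}
The $\psi_i$ form an $a$-orthonormal basis of $V_h$, and the first $k$ of them span the $a$-orthogonal complement of $W_{Z_k}$. This complement is the analogue of the nonlocalized space in the first method of~\cite{MS}, with $Z_k$ in place of the coarse nodes. Its accuracy is governed by the Poincar\'e constant of $W_{Z_k}$, which we study first.

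Let $M$ be the mass matrix, $M_{xy}=(\rho\theta_x,\theta_y)$, and let $M_0$ be its diagonal. Then $M\ge M_0$ entrywise, and $v^TMv\le3v^TM_0v$. Define
\[
\Lambda(S)=\max_{0\ne v\in W_S}\frac{v^TM_0v}{\E(v)},\qquad\Lambda(\NN)=0 .
\]

\begin{lemma}\label{l:onenode}
For each $S\subsetneq\NN$ there is $z\notin S$ such that $\phi=\phi_{S,z}$ satisfies
\[
\phi^TM(G_{S_0}M)^{p-1}\phi\ge\frac{(\Lambda(S)/2)^p}{\gamma_2\ell^2}
\]
for all $S_0\subset S$ and all integers $p\ge1$.
\end{lemma}
\begin{proof}
For a nonempty set $U\subset\NN\setminus S$, let $\sigma_1(U)\ge\sigma_2(U)$ be the two largest eigenvalues of $M_0$ relative to $\E$ on vectors supported in $U$. Set $\sigma_2(U)=0$ if $\#U=1$. We first find a connected $U$ such that
\begin{equation}\label{e:gap}
\sigma:=\sigma_1(U)\ge\Lambda(S)/2,\qquad\sigma_2(U)\le\Bigl(1-\frac1{2\ell}\Bigr)\sigma .
\end{equation}
Start with $U=\NN\setminus S$, and pass to a connected component with the same $\sigma_1$. Stop if the second inequality holds. Otherwise take a second eigenvector $v$. It changes sign, because the first eigenvector is positive. We have
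\[
\E(v_+)\le\E(v,v_+)=\sigma_2(U)^{-1}v_+^TM_0v_+,
\]
and likewise for $-v$. So both $\{v>0\}$ and $\{v<0\}$ have $\sigma_1\ge\sigma_2(U)$. Replace $U$ by the smaller of them and repeat. There are at most $\ell$ replacements, and $(1-1/(2\ell))^\ell\ge1/2$. This gives~\eqref{e:gap}.

Let $\Psi>0$ be the first eigenvector on $U$, with $\Psi^TM_0\Psi=1$. On $U$ consider the measure $\nu_x=M_{xx}\Psi(x)^2$, and the form $\D$ with conductances $c_{xy}\Psi(x)\Psi(y)$. By~\eqref{e:ground},
\[
\E(\Psi v)=\D(v)+\sigma^{-1}\nu(v^2).
\]
If $\nu(v)=0$, then $\Psi v$ is $M_0$-orthogonal to $\Psi$, and~\eqref{e:gap} gives $\nu(v^2)\le2\ell\sigma\D(v)$. Theorem~\ref{t:hub} provides $z\in U$ with $v(z)^2\le\gamma_2\ell^2\sigma\E(\Psi v)$ for all $v$. With $S'=\NN\setminus U$, this means that $w_{S'}(z)^2\le\gamma_2\ell^2\sigma\Psi(z)^2$. Hence $\phi'=\phi_{S',z}$ satisfies
\[
(\Psi^TM_0\phi')^2=\frac{\sigma^2\Psi(z)^2}{w_{S'}(z)^2}\ge\frac\sigma{\gamma_2\ell^2}.
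\]
By~\eqref{e:monotone}, and then by expansion in the eigenvectors on $U$,
\[
\phi^TM(G_{S_0}M)^{p-1}\phi\ge\phi'^TM_0(G_{S'}M_0)^{p-1}\phi'\ge\sigma^{p-1}(\Psi^TM_0\phi')^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{t:pin}
For $1\le n<N$ there is a set $P_n\subset\NN$ with $\#P_n\le\gamma_3n\ell^4$ such that
\[
\|v\|_\rho^2\le1728\,\lambda_{n+1}^{-1}\,\E(v)\quad\text{for all }v\in W_{P_n}.
\]
\end{theorem}
\begin{proof}
Put $s=\lambda_{n+1}^{-1}$, and let $\Pi$ be the $a$-orthogonal projection onto the first $n$ eigenfunctions. By~\eqref{e:Theta},
\begin{equation}\label{e:tail}
\|v-\Pi v\|_\rho^2\le s\,\E(v)\quad\text{for all }v\in V_h .
\end{equation}

We begin with a crude choice by maximal volume, as in~\cite{GuE}. Group the triangles that have the same interior nodes, and factor the mass matrix of each group. This gives $\|v\|_\rho=|Bv|$, where $B$ has $m\le3N^3$ rows and each row involves at most three nodes. Choose $n$ rows of the rank $n$ matrix $B\Pi$ that span the largest volume. By Cramer's rule, each row of $B\Pi$ is a combination of these with coefficients in $[-1,1]$. Let $S$ consist of the at most $3n$ nodes involved in the corresponding rows of $B$. For $v\in W_S$, the vectors $B\Pi v$ and $-B(v-\Pi v)$ agree in the chosen rows. Thus
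\[
\|v\|_\rho^2\le(1+\sqrt{mn})^2s\,\E(v)\le12N^4s\,\E(v).
\]
The maximum that defines $\Lambda(S)$ is attained at some $v\ge0$, for which $v^TM_0v\le\|v\|_\rho^2$. So $\Lambda(S)\le12N^4s$.

Next, suppose that a set $S_0$ has $\Lambda_0=\Lambda(S_0)>576s$. Add nodes given by Lemma~\ref{l:onenode}, one at a time, until $\Lambda\le\Lambda_0/2$. If this takes $k$ steps, we obtain $\E$-orthonormal functions $\phi_1,\dots,\phi_k\in W_{S_0}$. On $W_{S_0}$ the operator $T=G_{S_0}M$ is $\E$-selfadjoint, with spectrum in $[0,3\Lambda_0]$. By~\eqref{e:tail}, at most $n$ of its eigenvalues exceed $s$. With $K=\gamma_2\ell^2$, we get
\[
\frac kK\Bigl(\frac{\Lambda_0}4\Bigr)^p\le\sum_{i=1}^k\E(\phi_i,T^p\phi_i)\le n(3\Lambda_0)^p+ks^p,
\]
and hence $k/K\le12^pn+144^{-p}k$. Take the least $p$ with $144^p\ge2K$. Then $12^p\le12\sqrt{2K}$, and $k\le Cn\ell^3$.

Starting from the crude set, at most $8\ell$ such rounds give $\Lambda\le576s$. It remains to use $\|v\|_\rho^2\le3v^TM_0v$.
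\end{proof}

\subsection{Decay Estimates}
We now look for a few nodes whose constraints move the points of a given set far apart in the metric $d_S$. For a planar Stieltjes matrix with $G(x,y)>0$, the relative effect of constraining $z$ is
\[
p_{xy}(z)=1-\frac{G_{\{z\}}(x,y)}{G(x,y)}=\frac{G(x,z)G(z,y)}{G(z,z)G(x,y)}\in[0,1].
\]
It is the fraction, by weight, of the walks from $x$ to $y$ that visit $z$. The point of the next lemma is that its bound is polynomial in $\tau$, although the correlations $r_\emptyset(x,y)$ may be as small as $e^{-\tau}$.

We use the existence of cubic expanders~\cite{HLW}: for each even $m\ge4$ there is a $3$-regular graph $\Gamma$ on $\{1,\dots,m\}$ such that
\begin{equation}\label{e:expander}
\sum_i\xi_i^2\le C\sum_{ij\in\Gamma}(\xi_i-\xi_j)^2\quad\text{whenever }\sum_i\xi_i=0 .
\end{equation}
The geometric mean of two Green's functions, used below, is borrowed from the theory of Hardy weights~\cite{DFP}.

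\begin{lemma}\label{l:bridge}
Let $L$ be a planar Stieltjes matrix of order at most $N$, and let $\tau\ge1$. If the support of a probability measure $\mu$ has $d_\emptyset$-diameter at most $\tau$, then there is a node $z$ such that
\[
\sum_{x,y}\mu_x\mu_y\,p_{xy}(z)\ge\frac1{\gamma_4\tau^2\log^4(2N\tau)} .
\]
\end{lemma}
\begin{proof}
We restrict $L$ to the connected component that contains the support of $\mu$, so that $G>0$. Write $d=d_\emptyset$ and $G_x=G(\cdot,x)$. For $x,y$ in the support of $\mu$ define
\[
\chi_{xy}=\Bigl(\frac{G_xG_y}{G(x,y)}\Bigr)^{1/2},\qquad\zeta_{xy}=\frac12\log\frac{G_x}{G_y}.
\]
Up to an additive constant, $2\zeta_{xy}=d(\cdot,y)-d(\cdot,x)$. So the oscillation of $\zeta_{xy}$ is at most $\tau$.

\emph{Step 1: subdivision.} Regard each edge as a unit interval, and cut it at finitely many points. If the edge has conductance $c$, give conductance $c/l$ to a piece of length $l$. Subtract from $\E$ the energy of the edge, and add the energies of its pieces. This adds a nonnegative term, which vanishes exactly when the function is affine on the edge. The new matrix is thus again a planar Stieltjes matrix. For an old node $x$, the new $G_x$ is the affine extension of the old one.

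A quotient of positive affine functions is monotone. Hence $\tau$ points per edge and per pair $(x,y)$ suffice to make each $\zeta_{xy}$ change by at most one along each new edge. The new graph has $N'\le4N^3\tau$ nodes, and $p_{xy}$ is unchanged at the old nodes. If $z$ is a new node on the old edge $ss'$, a walk from $x$ to $y$ that visits $z$ also visits $s$ or $s'$. So $p_{xy}(z)\le p_{xy}(s)+p_{xy}(s')$. By this and Jensen's inequality, it suffices to prove on the subdivided graph that
\begin{equation}\label{e:beta}
\beta:=\max_z\sum_{x,y}\mu_x\mu_y\,p_{xy}(z)^{1/2}\ge\frac1{C\tau\ell'^2},\qquad\ell'=\log(6N').
\end{equation}

\emph{Step 2: one pair.} Fix $x,y$ and drop the subscripts from $\chi$ and $\zeta$. For each node $s$,
\[
2G(x,y)^{1/2}\chi\le e^{-\zeta(s)}G_x+e^{\zeta(s)}G_y,
\]
with equality at $s$. Since the off-diagonal entries of $L$ are nonpositive, applying $L$ at $s$ reverses the inequality. This gives
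\begin{equation}\label{e:super}
\chi\,L\chi\ge\tfrac12(\delta_x+\delta_y).
\end{equation}
Next, consider the flow
\[
I(s,s')=c_{ss'}\frac{G_x(s)G_y(s')-G_x(s')G_y(s)}{G(x,y)}=2c_{ss'}\chi(s)\chi(s')\sinh\bigl(\zeta(s)-\zeta(s')\bigr).
\]
Its divergence is $(G_y\,LG_x-G_x\,LG_y)/G(x,y)=\delta_x-\delta_y$. Since $2\sinh t\le3t$ on $[0,1]$,
\[
\sum_{ss'}\frac{I(s,s')^2}{c_{ss'}\chi(s)\chi(s')}\le3\sum_{ss'}I(s,s')\bigl(\zeta(s)-\zeta(s')\bigr)=3\bigl(\zeta(x)-\zeta(y)\bigr)\le3\tau .
\]
By the Cauchy--Schwarz inequality, for all $v$,
\begin{equation}\label{e:pair}
\bigl(v(x)-v(y)\bigr)^2\le3\tau\sum_{ss'}c_{ss'}\chi(s)\chi(s')\bigl(v(s)-v(s')\bigr)^2 .
\end{equation}

\emph{Step 3: many pairs.} Let $\Gamma$ be as in~\eqref{e:expander}. For points $x_1,\dots,x_m$ in the support of $\mu$, put
\[
\Psi=\frac1{\sqrt m}\sum_{ij\in\Gamma}\chi_{x_ix_j},\qquad\nu=\frac1m\sum_i\delta_{x_i}.
\]
Let $\D$ have conductances $c_{ss'}\Psi(s)\Psi(s')$. All cross terms in $\Psi(s)\Psi(s')$ and in $\Psi\,L\Psi$ are nonnegative. Dropping them, we obtain from~\eqref{e:expander}, \eqref{e:pair} and~\eqref{e:super} that
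\[
\Var_\nu(v)\le C\tau\D(v),\qquad\Psi\,L\Psi\ge\nu .
\]
By Theorem~\ref{t:hub} and~\eqref{e:ground}, some $z$ satisfies $v(z)^2\le C_0\tau\ell'\E(\Psi v)$ for all $v$, with an absolute $C_0\ge1$. That is, $G(z,z)\le C_0\tau\ell'\Psi(z)^2$. Since $\chi_{xy}(z)^2=G(z,z)p_{xy}(z)$, every choice of the points satisfies
\begin{equation}\label{e:lower}
\max_z\sum_{ij\in\Gamma}p_{x_ix_j}(z)^{1/2}\ge\Bigl(\frac m{C_0\tau\ell'}\Bigr)^{1/2}.
\end{equation}

Now draw the $x_i$ independently from $\mu$, and split the edges of $\Gamma$ into five matchings. For fixed $z$, the sum over one matching has at most $m/2$ independent terms in $[0,1]$, each of mean at most $\beta$. As $e^t\le1+2t$ on $[0,1]$, the exponential of this sum has mean at most $e^{m\beta}$. So the sum exceeds $m\beta+\ell'$ with probability at most $1/(6N')$. Therefore, for some choice of the points, the left side of~\eqref{e:lower} is at most $5m\beta+5\ell'$.

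Let $m$ be the least even integer with $m\ge100C_0\tau\ell'^3$. The right side of~\eqref{e:lower} is then at least $10\ell'$. Hence $\beta\ge\ell'/m$, which is~\eqref{e:beta}.
\end{proof}

\begin{theorem}\label{t:screen}
Let $X\subset\NN$ and $t\ge1$. There is a set $\Sigma\subset\NN$ with $\#\Sigma\le\#X/8$ such that, for each $x\in X\setminus\Sigma$,
\[
\#\{y\in X\setminus\Sigma:\ d_\Sigma(x,y)\le t\}\le\gamma_5t^3\log^6(2Nt).
\]
\end{theorem}
\begin{proof}
We may assume that $m=\#X\ge2$. The set $\Sigma$ is built in three steps. The second one produces the decay. The other two control the normalization $w_S$ in the definition of $d_S$.

\emph{Step 1: random constraints.} This is a version of the pinning argument of~\cite{Mo}. Let $k_0=\lfloor m/16\rfloor$. For $Y\subset X$ with $\#Y=k_0+2$, let $P$ be the inverse of $G|_{Y\times Y}$. For distinct $x,y\in Y$, the restriction of $G_{Y\setminus\{x,y\}}$ to $\{x,y\}$ is the inverse of the corresponding $2\times2$ block of $P$. So
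\[
r_{Y\setminus\{x,y\}}(x,y)=-P_{xy}(P_{xx}P_{yy})^{-1/2}.
\]
Testing the positive definite matrix $P$ with the vector $(P_{xx}^{-1/2})_{x\in Y}$ shows that the mean of these numbers over all pairs is at most $1/(k_0+1)\le16/m$. Averaging over $Y$, we find $S_0\subset X$ with $\#S_0=k_0$ such that
\begin{equation}\label{e:random}
\sum_{x,y\in X'}r_{S_0}(x,y)\le17m,\qquad X'=X\setminus S_0 .
\end{equation}

\emph{Step 2: greedy constraints.} Fix $w=w_{S_0}$. For $S\supset S_0$ and $x,y\in X'$ define
\[
\kappa_S(x,y)=\Bigl(\frac{G_S(x,y)}{w(x)w(y)}\Bigr)^{1/t},\quad b(S)=\max_{x\in X'}\sum_{y\in X'}\kappa_S(x,y),\quad\Phi(S)=\sum_{x,y\in X'}\kappa_S(x,y).
\]
Both $b$ and $\Phi$ are nonincreasing in $S$, and $\Phi\le mb$. Suppose that $b(S)\ge1$, and let the maximum be attained at $x_0$. From~\eqref{e:update} and $w_S\le w$ we get
\begin{equation}\label{e:product}
\kappa_S(x,y)\ge\kappa_S(x_0,x)\kappa_S(x_0,y).
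\end{equation}
The points $y$ with $\kappa_S(x_0,y)\ge1/(2N)$ contribute at least half of $b(S)$. They form a set of $d_S$-diameter at most $\tau=2t\log(2N)$. Let $\mu$ be the probability measure on this set that is proportional to $\kappa_S(x_0,\cdot)$. Let $z$ be given by Lemma~\ref{l:bridge} for the matrix of $\E$ restricted to $\NN\setminus S$. Adding $z$ to $S$ multiplies $\kappa_S(x,y)$ by $(1-p_{xy}(z))^{1/t}\le1-p_{xy}(z)/t$. With~\eqref{e:product}, this gives
\[
\Phi(S)-\Phi(S\cup\{z\})\ge\frac{b(S)^2}{4t}\sum_{x,y}\mu_x\mu_yp_{xy}(z)\ge\frac{b(S)^2}K,\qquad K=Ct^3\log^6(2Nt).
\]

Starting from $S_0$, add such nodes as long as $b(S)>q:=4\cdot10^5K$, and call the final set $S_1$. While $B<b\le2B$ we have $\Phi\le2Bm$, and each step lowers $\Phi$ by at least $B^2/K$. So there are at most $2Km/B$ such steps. Summing over $B=q,2q,4q,\dots$, the number $k$ of added nodes satisfies $k\le4Km/q=10^{-5}m$.

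\emph{Step 3: the normalization.} Let $Y=\{x\in X':G_{S_1}(x,x)<w(x)^2/2\}$. On $Y\times Y$ consider the matrix with entries
\[
\frac{G_{S_0}(x,y)-G_{S_1}(x,y)}{w(x)w(y)}\in[0,r_{S_0}(x,y)].
\]
It is positive semidefinite, of rank at most $k$, and its trace is at least $\#Y/2$. By~\eqref{e:random}, its squared Frobenius norm is at most $17m$. Hence $(\#Y/2)^2\le17mk$, and $\#Y\le0.03m$.

The set $\Sigma=S_1\cup Y$ has at most $m/8$ elements. If $x,y\in X\setminus\Sigma$ and $d_\Sigma(x,y)\le t$, then $r_{S_1}(x,y)\ge e^{-t}$. Since $x,y\notin Y$, it follows that $\kappa_{S_1}(x,y)\ge1/(2e)$. For each $x$ there are at most $2eq$ such points $y$.
\end{proof}

The metric $d_S$ is defined by $\E$, whereas the functions $\psi_{S,z}$ are defined by $a(\cdot,\cdot)$. We transfer the decay through a preconditioned iteration, following an idea of~\cite{KY}.

\begin{lemma}\label{l:local}
For $0<\delta\le1/2$, let $R=\log(N/\delta)$ if $\Theta=1$, and $R=\gamma_6\Theta\log^2(\Theta N/\delta)$ otherwise. For $z\notin S$, let $\omega=\{x\notin S:d_S(x,z)\le R\}$. Then
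\[
|\psi_{S,z}-\psi_{\NN\setminus\omega,z}|_a\le2\delta .
\]
\end{lemma}
\begin{proof}
The function $\psi_{\NN\setminus\omega,z}$ is the normalized $a$-orthogonal projection of $\psi_{S,z}$ onto the functions supported in $\omega$. It therefore suffices to find one such function within $\delta$ of $\psi_{S,z}$. For $\Theta=1$, Lemma~\ref{l:trunc} provides it.

In general, write $\|\cdot\|=\E(\cdot)^{1/2}$ and $b=\E-a$. Define $T$ on $W_S$ by $\E(Tv,v')=b(v,v')$, so that $0\le T\le1-1/\Theta$. With $\phi=\phi_{S,z}$, the function $U=\sum_{k\ge0}T^k\phi$ satisfies $a(U,v)=\E(\phi,v)$ on $W_S$. Hence $\psi_{S,z}=U/|U|_a$ and $|U|_a\ge1$, and it is enough to approximate $U$ within $\delta$.

Let $0<\eta\le1/2$ and $D=\log(1/\eta)$, and let $B_s$ be the closed $d_S$-ball of radius $s$ around $z$. Adding the nodes $y\notin S$ to $S$ in any order gives an $\E$-orthonormal basis $(\phi_y)$ of $W_S$. By Lemma~\ref{l:trunc} and~\eqref{e:monotone}, the truncation $\phi_y^\eta$ is supported within $d_S$-distance $D$ of $y$, lies between $0$ and $w_S$, and satisfies $\|\phi_y-\phi_y^\eta\|\le\eta\sqrt N$.

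Let $v$ be supported in $B_s$. We compare
\[
Tv=\sum_yb(v,\phi_y)\phi_y\qquad\text{with}\qquad\hat v=\sum_{y\in B_{s+2D}}b(v,\phi_y)\phi_y^\eta,
\]
which is supported in $B_{s+3D}$. Let $y\notin B_{s+2D}$. If $v(x)\ne0$ and $\phi_y^\eta(x')\ne0$, then $r=r_S(x,x')\le\eta$. Keeping a single term of the sum in~\eqref{e:update}, we find $rw_S(x)/w_S(x')\ge(1-r^2)w_S(x)^2c_{xx'}$, and so
\[
c_{xx'}w_S(x)w_S(x')\le2\eta .
\]
The off-diagonal entries of $b$ are at most $2c_{xx'}$ in modulus, at most $6N$ of them are nonzero, and $|v(x)|\le w_S(x)\|v\|$. Thus $|b(v,\phi_y^\eta)|\le24N\eta\|v\|$, and $|b(v,\phi_y)|\le25N\eta\|v\|$. Each $y\in B_{s+2D}$ contributes at most $\eta\sqrt N\|v\|$ to the difference. Altogether,
\[
\|Tv-\hat v\|\le\xi\|v\|,\qquad\xi=25N^2\eta .
\]

Take $m=\lceil\Theta\log(2\Theta/\delta)\rceil$, and choose $\eta$ so that $\xi=\delta/(2m^2)$. Then $\xi\le1/\Theta$, and hence $\|\hat v\|\le\|v\|$. Let $v_0=\phi_{S,z}^\eta$ and $v_{k+1}=\hat v_k$. By induction, $v_k$ is supported in $B_{(3k+1)D}$, $\|v_k\|\le2$, and $\|v_k-T^k\phi\|\le(2k+1)\xi$. Consequently
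\[
\Bigl\|U-\sum_{k<m}v_k\Bigr\|\le m^2\xi+\Theta e^{-m/\Theta}\le\delta .
\]
Since $|\cdot|_a\le\|\cdot\|$, and $3mD\le R$ for a suitable $\gamma_6$, the lemma follows.
\end{proof}

\subsection{The Localized Method}
Given an ordering of $\NN$ and patches $\omega_i$ with $z_i\in\omega_i\subset\NN\setminus Z_{i-1}$, define
\begin{equation}\label{e:method}
\tpsi_i=\psi_{\NN\setminus\omega_i,z_i},\qquad u_h^k=\sum_{i=1}^k(\rho g,\tpsi_i)\tpsi_i .
\end{equation}
Each $\tpsi_i$ requires one Dirichlet problem on its patch, and no coarse system is solved. The following is our main result.

\begin{theorem}\label{t:main}
Let $0<\eps\le1/2$. Put $Q=\gamma_7\log^{10}(N/\eps)$ if $\Theta=1$, and $Q=\gamma_7\Theta^3\log^{13}(\Theta N/\eps)$ otherwise. For all $\A$ and $\rho$ there are an ordering of $\NN$ and patches $\omega_i$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The $a$-orthonormal basis~\eqref{e:ideal} satisfies $\sum_{i=1}^N|\psi_i-\tpsi_i|_a^2\le\eps^2$.
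\item Each node belongs to at most $Q$ patches, and $\#\omega_i\le QN/i$ for all $i$.
\item If $n\ge1$ and $8\gamma_3n\ell^4\le k\le N$, then for all $g\in L^2(\Omega)$,
\[
|u_h-u_h^k|_a\le\bigl(42\,\Theta^{1/2}\lambda_{n+1}^{-1/2}+3\eps\lambda_1^{-1/2}\bigr)\|g\|_\rho .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R$ be the radius of Lemma~\ref{l:local} for $\delta=\eps/(2\sqrt N)$. Put $t=2R$, $q=\gamma_5t^3\log^6(2Nt)$ and $J=\lceil\ell\rceil$. We construct sets $X_J,\dots,X_0$ with $\#X_j\le2^j$, starting from $X_J=\NN$.

Given $X_j$ with $j\ge1$, let $\Sigma_j$ be the set that Theorem~\ref{t:screen} assigns to it. Consider the balls
\[
B_j(z)=\{x\notin\Sigma_j:\ d_{\Sigma_j}(x,z)\le R\},\qquad z\in X_j\setminus\Sigma_j .
\]
If two of them meet, their centers are at distance at most $t$. So each node lies in at most $q$ of them. Hence the set $Y_j$ of centers with $\#B_j(z)>8qN/2^j$ has at most $2^{j-3}$ elements. Let $n_j=\lfloor2^{j-2}/(\gamma_3\ell^4)\rfloor$. With the sets of Theorem~\ref{t:pin}, and $P_0=\emptyset$, define
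\[
X_{j-1}=\Sigma_j\cup Y_j\cup P_{n_j}.
\]
Then $\#X_{j-1}\le2^{j-3}+2^{j-3}+2^{j-2}=2^{j-1}$.

The level of a node is the least $j$ such that it belongs to $X_j$. Fewer than $2^{j+1}$ nodes have level at most $j$. Order the nodes by increasing level, and set
\[
\omega_i=\{x\notin Z_{i-1}:\ d_{Z_{i-1}}(x,z_i)\le R\}.
\]
Lemma~\ref{l:local} gives (a).

Let $z_i$ have level $j\ge1$. Then $z_i\in X_j\setminus(\Sigma_j\cup Y_j)$ and $Z_{i-1}\supset\Sigma_j$. By~\eqref{e:monotone}, $\omega_i\subset B_j(z_i)$. So a node lies in at most $q$ patches of level $j$, and $\#\omega_i\le8qN/2^j\le16qN/i$. At most one node has level zero. Since $16q(J+1)\le Q$ for a suitable $\gamma_7$, this proves (b).

For (c), let $j$ be the least integer with $2^{j-2}\ge\gamma_3n\ell^4$. Then $n_j\ge n$ and $2^j\le k$, so that $j\le J$ and $P_{n_j}\subset X_{j-1}\subset Z_k$. The function $v=u_h-\sum_{i\le k}a(u_h,\psi_i)\psi_i$ vanishes on $Z_k$. By orthogonality, Theorem~\ref{t:pin} and~\eqref{e:Theta},
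\[
|v|_a^2=(\rho g,v)\le\|g\|_\rho\|v\|_\rho\le42\,\Theta^{1/2}\lambda_{n+1}^{-1/2}\|g\|_\rho|v|_a .
\]
Let $E,\widetilde E:\RR^k\to(V_h,a)$ map the $i$th unit vector to $\psi_i$ and $\tpsi_i$. Then $\|E\|=1$, and $\|E-\widetilde E\|\le\eps$ by (a). Since $u_h^k=\widetilde E\widetilde E^*u_h$ and $u_h-v=EE^*u_h$, we get
\[
|u_h-v-u_h^k|_a\le3\eps|u_h|_a\le3\eps\lambda_1^{-1/2}\|g\|_\rho .\qedhere
\]
\end{proof}

\begin{rem}
Let $\HH<\lambda_1^{-1/2}$ be a target precision, and let $n(\HH)$ be the number of eigenvalues below $\HH^{-2}$. No space of dimension less than $n(\HH)$ guarantees the error $\HH\|g\|_\rho$. With $\eps=\HH\lambda_1^{1/2}/3$, the method~\eqref{e:method} has error at most $43\Theta^{1/2}\HH\|g\|_\rho$ with at most $Cn(\HH)\ell^4$ functions, and so does the Galerkin method on their span. The global Poincar\'e constant $\lambda_1^{-1/2}$ enters only through its logarithm, as it does in the localization estimates of~\cite{MS}. For example, if $\rho=1$ and the eigenvalues of $\A$ are at least one, then $\lambda_n\ge2\pi n/|\Omega|$ by~\cite{LY} and the min-max principle. In that case $C|\Omega|\HH^{-2}\ell^4$ functions suffice, however many channels the medium has.
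\end{rem}

\begin{rem}
Let $A$ be the stiffness matrix of $a(\cdot,\cdot)$, and let $F$ be the matrix with entries $\tpsi_i(x)$. In the ordering of Theorem~\ref{t:main}, $F$ is lower triangular, it has at most $Q$ nonzero entries per row, and
\[
(1-3\eps)A^{-1}\le FF^T\le(1+3\eps)A^{-1}
\]
as quadratic forms. This is a sparse Cholesky factorization of the Green's matrix, of the kind found in~\cite{SSO}, with no dependence on the contrast.
\end{rem}

\section{The Three-Dimensional Case}\label{s:3d}
We close by showing that planarity cannot be dropped, even if arbitrary bases are allowed. Divide $\Omega=(0,3n+3)^3$ into unit cubes, and each cube into the six standard tetrahedra. This mesh is nonobtuse and has $N=(3n+2)^3$ interior nodes. Scaling $\Omega$ to unit size does not affect the statement below, which should be compared with Theorem~\ref{t:main}(a),(b) for $\eps=1/N$.

\begin{theorem}\label{t:3d}
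For each sufficiently large $n$ there is a scalar coefficient, constant on each cube, with the following property. If $\psi_1,\dots,\psi_N$ is any $a$-orthonormal basis of $V_h$, and $\tpsi_i\in V_h$ satisfy $\sum_i|\psi_i-\tpsi_i|_a^2\le N^{-2}$, then at some node at least $N^{1/3}/(C\log N)$ of the $\tpsi_i$ are nonzero.
\end{theorem}
\begin{proof}
Let $(i,j,k)$ denote the cube $[i-1,i]\times[j-1,j]\times[k-1,k]$. For $1\le\alpha,\beta\le n$, the cubes $(i,3\alpha,3)$ with $2\le i\le3n+2$ form the lower rod $\alpha$, and the cubes $(3\beta,j,5)$ with $2\le j\le3n+2$ form the upper rod $\beta$. Given $b\in\{1,2\}^{n\times n}$ and $\kappa>1$, let the coefficient be $\kappa$ on the rods, and $b_{\alpha\beta}$ on the cube $(3\beta,3\alpha,4)$ that joins two rods. Let it be $1$ on the cubes $(1,3\alpha,3)$ and $(3\beta,1,5)$ that join the rods to the boundary, and $1/\kappa$ elsewhere.

Mark one node in each rod. As $\kappa\to\infty$, the least energy of a function with values $\xi_\alpha,\xi'_\beta$ at the marked nodes tends to
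\[
\sum_\alpha\xi_\alpha^2+\sum_\beta(\xi'_\beta)^2+\sum_{\alpha,\beta}b_{\alpha\beta}(\xi_\alpha-\xi'_\beta)^2 .
\]
Indeed, functions constant on the rods give the upper bound. The lower bound follows because the minimizers oscillate by $O(\kappa^{-1/2})$ on each rod. The matrix $B_b$ of this form has spectrum in $[1,5n]$. For $b\ne b'$ we have $\|B_b-B_{b'}\|\ge1$, and so
\begin{equation}\label{e:separated}
\|B_b^{-1}-B_{b'}^{-1}\|\ge(5n)^{-2}.
\end{equation}
Fix $\kappa$ so large that, for every $b$, the Green's matrix restricted to the marked nodes is within $n^{-3}$ of $B_b^{-1}$.

Suppose that for every $b$ there are $\psi_i$ and $\tpsi_i$ as in the statement, with at most $q$ of the $\tpsi_i$ nonzero at each node. Let $E$ and $\widetilde E$ be the $2n\times N$ matrices of their values at the marked nodes. Then $EE^T$ is the restricted Green's matrix. So evaluation at the marked nodes has norm at most $\sqrt2$, and $\|E-\widetilde E\|\le\sqrt2/N$. Round the entries of $\widetilde E$ to the nearest multiples of $n^{-5}$. The resulting matrix $\widehat E$ has entries in $[-2,2]$, at most $q$ of them nonzero in each row, and
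\[
\|\widehat E\widehat E^T-B_b^{-1}\|\le Cn^{-3}.
\]
By~\eqref{e:separated}, $\widehat E$ determines $b$ when $n$ is large. There are at most $(5n^5N)^{2nq}$ possible matrices $\widehat E$, and there are $2^{n^2}$ choices of $b$. Hence $q\ge n/(C\log n)$.
\end{proof}

\end{document}
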